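\documentclass[11pt,a4paper]{article}

\title{A short route to the maximal subgroups and Sch\"{u}tzenberger groups
  of the endomorphism monoid of the random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Schutz}{Sch\"{u}tzenberger}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scR}{\mathscr{R}}
\newcommand{\cont}{2^{\aleph_{0}}}
\newcommand{\ind}[1]{\langle #1 \rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\makeatletter
\newcommand{\blankfoot}[1]{\xdef\@thefnmark{}\@footnotetext{#1}}
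\makeatother

\begin{document}

\maketitle

\blankfoot{\emph{Keywords:} random graph, retract, bijective
  endomorphism, maximal subgroup, \Schutz\ group}
\blankfoot{\emph{MSC:} 05C25, 05C63, 20M20}

\begin{abstract}
  Dolinka, Gray, McPhee, Mitchell and Quick proved that the automorphism
  group of any countable graph is the \Schutz\ group of $\cont$ regular
  and of $\cont$ non-regular $\scD$-classes in the endomorphism monoid of
  the random graph. We give a short proof that obtains both assertions
  from one family of graphs. The retractions we need are coordinate
  projections, and the non-regular endomorphisms come from translating
  the integers. The directed and bipartite versions of the theorem follow
  from the same family.
\end{abstract}

\section{Introduction}

The \emph{random graph}, or \emph{countable universal graph}, is the
graph~$R$ that almost surely results when the edges on a countably
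infinite set are chosen by tossing a fair coin~\cite{ER,Cameron}. Its
endomorphism monoid carries many groups besides $\Aut R$. Each
$\scD$-class has an associated \Schutz\ group, and for a regular
$\scD$-class this is isomorphic to every maximal subgroup lying in the
class. These groups were studied by Dolinka, Gray, McPhee, Mitchell and
Quick~\cite{DGMMQ}, and our purpose is to simplify the proof of their
main result.

That result reads as follows. Let $\Omega$ be $R$, the countable
universal directed graph~$D$, or the countable universal bipartite
graph~$B$, and let $\Gamma$ be any countable graph. Then
\begin{itemize}
\item $\Aut\Gamma$ is isomorphic to the automorphism group of $\cont$
  pairwise non-isomorphic countable algebraically closed structures of
  the same kind as~$\Omega$ (Theorems~\ref{thm:family}, \ref{thm:D}
  and~\ref{thm:B-family});
\item $\End\Omega$ has $\cont$ regular $\scD$-classes whose maximal
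  subgroups are isomorphic to $\Aut\Gamma$, and $\cont$ non-regular
  $\scD$-classes whose \Schutz\ groups are isomorphic to $\Aut\Gamma$
  (Theorems~\ref{thm:R}, \ref{thm:D} and~\ref{thm:B});
\item apart from one class in $\End B$, each regular $\scD$-class of
  $\End\Omega$ contains $\cont$ maximal subgroups (the same three
  theorems).
\end{itemize}

The proof in~\cite{DGMMQ} builds $\Omega$ as the union of a tower of
extensions of a given structure, and extends homomorphisms up the tower
one vertex at a time. For the non-regular classes it builds a second
tower, with a new auxiliary graph at every level. This puts two edge
relations on one set, and the \Schutz\ group is computed as the
intersection of their automorphism groups.

We need neither tower, and never extend a homomorphism. Given an
algebraically closed graph~$\Delta$, we replace each vertex by infinitely
many copies and delete edges at random. The result is~$R$, and the
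projection to~$\Delta$ is a retraction~$e$. We then choose $\Delta$ so
that $\Aut\Delta\cong\Aut\Gamma$ and so that a translation~$\tau$ of a
copy of~$\Z$ inside~$\Delta$ is a non-invertible endomorphism commuting
with $\Aut\Delta$. A single calculation shows that the idempotent~$e$ and
the non-regular element~$e\tau$ both have \Schutz\ group $\Aut\Delta$.

Several ingredients have earlier sources. Bonato and
Deli\'{c}~\cite[Proposition~4.2]{BonDel} identified the retracts of~$R$
as the countable algebraically closed graphs. Their result was
generalised by Dolinka~\cite{Dolinka}, Kubi\'{s}~\cite{Kubis}, and Pech
and Pech~\cite{Pech}; the last of these papers also constructs a generic
structure together with its map onto the intended retract. Our proof is
the argument of Erd\H{o}s and R\'{e}nyi~\cite{ER}, and is related to the
fact that countable algebraically closed graphs contain~$R$ as a spanning
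subgraph~\cite[Proposition~2.1]{CamNes}. From~\cite{DGMMQ} we keep three
ideas: adjoining a rigid locally finite component and passing to the
complement, doubling vertices to obtain many idempotents, and obtaining
non-regularity from an injection that sends a non-edge to an edge.
Bijective endomorphisms of graphs are studied in their own right by
Coleman, Evans and Gray~\cite{CEG}, and Coleman and Dilley~\cite{CD}
construct graphs on which they form a prescribed monoid.

The only results we assume are textbook facts about Green's relations and
the usual characterisations of $R$, $D$ and~$B$ by extension properties.
The paper~\cite{DGMMQ} contains supplementary results beyond the three
assertions above, chiefly counts of $\scL$- and $\scR$-classes, and we do
not revisit all of them. We do record, in Proposition~\ref{prop:LR}, that
every $\scD$-class of $\End R$ has $\cont$ classes of each kind. This
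answers a question from the introduction of~\cite{DGMMQ} and is not used
in the main argument.

\section{Preliminaries}
\label{sec:prelims}

Maps are written on the right, $\N=\{0,1,2,\dots\}$, and countable sets
may be finite. A \emph{structure} is a non-empty set with some binary
relations, and a \emph{homomorphism} is a map preserving these relations.
In this section $\Omega$ is any structure, with underlying set~$V$, and
$M=\End\Omega$. We write $\ind{U}$ for the substructure induced on
$U\subseteq V$. An idempotent $e\in M$ fixes $Ve$ pointwise, and
$\ind{Ve}$ is called its \emph{retract}. When $\Omega$ is countable we
have $|M|\leq\cont$, and there are at most $\cont$ isomorphism types of
countable structures of each kind we consider. Thus a count of $\cont$
only ever requires a lower bound.

Green's relations on~$M$ are defined as follows: $f\mathrel{\scL}h$ if
$Mf=Mh$, and $f\mathrel{\scR}h$ if $fM=hM$, while $\scH=\scL\cap\scR$ and
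$\scD=\scR\circ\scL$. All four are equivalence relations. An element~$f$
is \emph{regular} if $f\in fMf$. If one member of a $\scD$-class is
regular, then all are, and the class contains an idempotent. The maximal
subgroups of~$M$ are the $\scH$-classes containing an idempotent, and
each contains just one. For these facts see~\cite[Chapter~2]{Howie}.

The \emph{\Schutz\ group} of an $\scH$-class~$H$ consists of the maps
$H\to H$, $h\mapsto ht$, where $t\in M$ and $Ht\subseteq H$. It is
isomorphic to~$H$ when $H$ is a group, and up to isomorphism it depends
only on the $\scD$-class containing~$H$
\cite[Theorems~2.22 and~2.25]{CP}. We may therefore speak of the
\Schutz\ group of a $\scD$-class.

Our first lemma is well known; compare \cite{MagSub}
and~\cite[Section~2]{DGMMQ}.

\begin{lemma}
  \label{lem:green}
  Let $f,h\in M$.
  \begin{enumerate}
  \item[(i)] If $f\mathrel{\scL}h$, then $Vf=Vh$.
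  \item[(ii)] If $f\mathrel{\scR}h$, then $h=f\alpha$ for some
    isomorphism $\alpha\colon\ind{Vf}\to\ind{Vh}$.
  \item[(iii)] If $f\mathrel{\scD}h$, then $\ind{Vf}\cong\ind{Vh}$. The
    converse holds if $f$ and~$h$ are idempotents.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part~(i) holds because $f\in Mh$ implies $Vf\subseteq Vh$. If $h=fs$
  and $f=ht$, then $s$ and~$t$ restrict to mutually inverse homomorphisms
  between $\ind{Vf}$ and $\ind{Vh}$. This gives~(ii), and hence the first
  half of~(iii). For the converse, take an isomorphism
  $\alpha\colon\ind{Vf}\to\ind{Vh}$ and put $x=f\alpha$ and
  $y=h\alpha^{-1}$. Then $xy=f$, $yx=h$ and $fx=x=xh$, so
  $f\mathrel{\scR}x\mathrel{\scL}h$.
\end{proof}

Call a bijective endomorphism of a structure~$\Delta$ a \emph{shift} if
it commutes with every automorphism of~$\Delta$ but is not itself an
automorphism. The next calculation handles regular and non-regular
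classes together.

\begin{prop}
  \label{prop:shift}
  Let $e\in M$ be an idempotent with retract~$\Delta$, let $\tau$ be
  either the identity or a shift of~$\Delta$, and put $f=e\tau$. Then
  $\ind{Vf}=\Delta$, and the $\scD$-class of~$f$ has \Schutz\ group
  isomorphic to $\Aut\Delta$. If $\tau$ is a shift, then $f$ is not
  regular.
\end{prop}

\begin{proof}
  Since $\tau$ is onto, $\ind{Vf}=\Delta$. Let $G=\Aut\Delta$ and let $H$
  be the $\scH$-class of~$f$. Lemma~\ref{lem:green}(i) and~(ii) give
  $H\subseteq fG$. Conversely, let $g\in G$. As $e$ fixes $\Delta$
  pointwise and $g\tau=\tau g$, we have
  \[
    (eg)f=fg=f(eg)
    \qquad\text{and}\qquad
    (eg^{-1})(fg)=f=(fg)(eg^{-1}).
  \]
  Hence $H=fG$. Moreover $g\mapsto fg$ is injective, because $f$ maps
  onto~$\Delta$.

  If $Ht\subseteq H$, then $ft=fg$ for some $g\in G$. So $t$ agrees
  with~$g$ on~$\Delta$, and acts on~$H$ by $fk\mapsto fkg$ for $k\in G$.
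  Every $g$ occurs, by taking $t=eg$. The \Schutz\ group is therefore the
  right regular representation of~$G$.

  Finally, suppose that $fsf=f$ with $s\in M$. Then $xse\tau=x$ for every
  $x\in Vf$, so $\tau^{-1}$ is the restriction of~$se$ to~$\Delta$. This
  is an endomorphism of~$\Delta$, so $\tau$ is not a shift.
\end{proof}

\section{Graphs}
\label{sec:graphs}

Graphs are undirected and have no loops. A graph is \emph{algebraically
closed} if each finite set of vertices has a common neighbour. Choosing
common neighbours repeatedly shows that such a graph contains an infinite
clique. Up to isomorphism, $R$ is the only countable graph with the
following \emph{extension property} (see~\cite{Cameron}): for all finite
sets of vertices $X\subseteq A$, there is a vertex outside~$A$ whose set
of neighbours in~$A$ is~$X$. We call such a vertex a \emph{witness} for
$(A,X)$.

\begin{lemma}
  \label{lem:retract}
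  Every retract of~$R$ is algebraically closed. Conversely, each
  countable algebraically closed graph~$\Delta$ is isomorphic to the
  retracts of $\cont$ idempotents of\/ $\End R$.
\end{lemma}

\begin{proof}
  If a finite set~$A$ lies in the retract of~$e$, and $z$ is a common
  neighbour of~$A$ in~$R$, then $ze$ is a common neighbour in the
  retract.

  For the converse, let $W$ be the vertex set of~$\Delta$, and form a
  random graph on $W\times\N$ as follows. Vertices $(u,m)$ and $(w,n)$
  may be joined only if $u$ and~$w$ are adjacent in~$\Delta$. Such a pair
  is always joined if $m,n\in\{0,1\}$. Otherwise it is joined with
  probability~$1/2$, independently of all other pairs.

  Given finite sets $X\subseteq A\subseteq W\times\N$, choose a common
  neighbour~$w$ in~$\Delta$ of the first coordinates of the members
  of~$A$. The vertices $(w,n)$ with $n\geq2$ lie outside~$A$, and they
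  are witnesses for $(A,X)$ independently, each with probability
  $2^{-|A|}$. So almost surely one of them is a witness. There are only
  countably many pairs $(A,X)$, so we may fix an outcome that is
  isomorphic to~$R$.

  For each function $c\colon W\to\{0,1\}$, the projection
  \[
    e_{c}\colon (w,n)\mapsto(w,wc)
  \]
  is an idempotent endomorphism of this graph with retract isomorphic
  to~$\Delta$. As $W$ is infinite, there are $\cont$ of these maps.
\end{proof}

It remains to find enough algebraically closed graphs with shifts.
Consider the $\cont$ sequences of integers $a=(a_{m})_{m\in\Z}$
satisfying
\[
  \dots=a_{-2}=a_{-1}=a_{0}=1<a_{1}<a_{2}<\cdots.
\]
Let $L_{a}$ be the graph on~$\Z$ in which integers $m<n$ are adjacent
when $n-m\leq a_{m}$. It is connected, since consecutive integers are
adjacent. Each vertex~$n$ has finite degree~$d(n)$, since any neighbour
smaller than $n-1$ is positive.

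\begin{lemma}
  \label{lem:rigid}
  The map $n\mapsto n+1$ is an endomorphism of~$L_{a}$. If
  $\theta\colon L_{a}\to L_{b}$ is an isomorphism, then $\theta$ is the
  identity on~$\Z$ and $a=b$.
\end{lemma}

\begin{proof}
  The first claim holds because $a_{m}\leq a_{m+1}$. It shows that $n+1$
  has at least as many neighbours below it as $n$ does. The number of
  neighbours above~$n$ is~$a_{n}$, and so
  \[
    \dots=d(-1)=d(0)=2<d(1)<d(2)<\cdots.
  \]
  The same is true in~$L_{b}$. As $\theta$ preserves degrees, it permutes
  the positive integers and preserves their order, so it fixes each of
  them. For $k\geq0$, the vertex~$-k$ is the only non-positive vertex at
  distance $k+1$ from~$1$, so it is fixed too. Thus $L_{a}=L_{b}$, and
  $a=b$.
\end{proof}

\begin{thm}
  \label{thm:family}
  For every countable graph~$\Gamma$ there is a family of $\cont$
  pairwise non-isomorphic countable algebraically closed
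  graphs~$\Delta_{a}$, each of which has a shift and satisfies
  $\Aut\Delta_{a}\cong\Aut\Gamma$.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:rigid}, only countably many $L_{a}$ are isomorphic to
  a component of~$\Gamma$; discard these. For each remaining~$a$, let
  $\Delta_{a}$ be the complement of the disjoint union
  $\Gamma\sqcup L_{a}$. Since degrees in~$L_{a}$ are finite, any finite
  subset of~$\Delta_{a}$ has all sufficiently large integers as common
  neighbours. So $\Delta_{a}$ is algebraically closed.

  An isomorphism $\Delta_{a}\to\Delta_{b}$ is the same thing as an
  isomorphism $\Gamma\sqcup L_{a}\to\Gamma\sqcup L_{b}$. It maps $L_{a}$
  onto a component, which can only be~$L_{b}$. By Lemma~\ref{lem:rigid},
  $a=b$ and $\Z$ is fixed pointwise. Hence the $\Delta_{a}$ are pairwise
  non-isomorphic, and the automorphisms of~$\Delta_{a}$ are those
  of~$\Gamma$ extended by the identity on~$\Z$.

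  Let $\tau$ fix $\Gamma$ pointwise and send each integer $n$ to $n-1$.
  Its inverse preserves the edges of $\Gamma\sqcup L_{a}$, so $\tau$
  preserves the edges of the complement~$\Delta_{a}$. Since $\tau$ moves
  the integers and nothing else, it is not an automorphism, and it
  commutes with every automorphism.
\end{proof}

We can now deduce the main theorem for graphs
\cite[Theorems~3.7 and~3.14]{DGMMQ}.

\begin{thm}
  \label{thm:R}
  Let $\Gamma$ be a countable graph. In $\End R$,
  \begin{enumerate}
  \item[(i)] $\cont$ regular $\scD$-classes have maximal subgroups
    isomorphic to $\Aut\Gamma$;
  \item[(ii)] $\cont$ non-regular $\scD$-classes have \Schutz\ group
    isomorphic to $\Aut\Gamma$;
  \item[(iii)] each regular $\scD$-class contains $\cont$ maximal
    subgroups.
  \end{enumerate}
\end{thm}

\begin{proof}
  Use Lemma~\ref{lem:retract} to identify each graph~$\Delta_{a}$ of
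  Theorem~\ref{thm:family} with the retract of an idempotent~$e_{a}$, and
  let $\tau_{a}$ be a shift of~$\Delta_{a}$. By
  Proposition~\ref{prop:shift}, the regular $\scD$-class of~$e_{a}$ and
  the non-regular $\scD$-class of~$e_{a}\tau_{a}$ both have
  \Schutz\ group isomorphic to $\Aut\Gamma$. By
  Lemma~\ref{lem:green}(iii), different values of~$a$ give different
  classes. This proves (i) and~(ii).

  Any regular $\scD$-class contains an idempotent~$e$. By
  Lemma~\ref{lem:retract}, there are $\cont$ idempotents whose retracts
  are isomorphic to that of~$e$. They lie in the $\scD$-class of~$e$ by
  Lemma~\ref{lem:green}(iii), and they are the identities of distinct
  maximal subgroups.
\end{proof}

We end the section with the by-product mentioned in the introduction.
Like the proof of \cite[Theorem~3.11]{DGMMQ}, which treats certain
injective endomorphisms, it multiplies by elements having a one-sided
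inverse.

\begin{prop}
  \label{prop:LR}
  Every $\scD$-class of\/ $\End R$, regular or not, contains $\cont$
  $\scL$-classes and $\cont$ $\scR$-classes.
\end{prop}

\begin{proof}
  Let $V$ be the vertex set of~$R$ and let $f\in\End R$. The set $Vf$ is
  infinite, since $f$ is injective on cliques. Whenever $sp=1$ in
  $\End R$, we have $fs\mathrel{\scR}f$ and $pf\mathrel{\scL}f$.

  Apply the construction in Lemma~\ref{lem:retract} to $\Delta=R$. For
  $c\colon V\to\{0,1\}$, the embedding $s_{c}\colon v\mapsto(v,vc)$
  followed by projection to the first coordinate is the identity. There
  are $\cont$ different sets $Vfs_{c}$. Hence, once the graph on
  $V\times\N$ is identified with~$R$, the elements $fs_{c}$ represent
  $\cont$ $\scL$-classes in the $\scD$-class of~$f$.

  Next let $\Sigma$ be the graph of locally constant functions from the
  Cantor set~$C$ to~$V$, two functions being adjacent when their values
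  are adjacent at every point. Any finitely many of these functions are
  constant on the pieces of some finite clopen partition of~$C$. Thus
  $\Sigma$ is countable, and it is algebraically closed because common
  neighbours can be chosen piece by piece. Lemma~\ref{lem:retract}
  provides homomorphisms $i\colon\Sigma\to R$ and $p\colon R\to\Sigma$
  with $ip=1$. Write $\bar{v}$ for the constant function with value~$v$,
  and let $s\colon v\mapsto\bar{v}i$. For $x\in C$, let $p_{x}$ be $p$
  followed by evaluation at~$x$. Then $sp_{x}=1$, so
  $p_{x}f\mathrel{\scL}f$.

  Choose $u,v$ with $uf\neq vf$. If $x\neq y$, some $\varphi\in\Sigma$
  takes the value~$u$ at~$x$ and the value~$v$ at~$y$. Then $p_{x}f$
  identifies $\varphi i$ with $\bar{u}i$, whereas $p_{y}f$ does not. By
  Lemma~\ref{lem:green}(ii), the elements $p_{x}f$ lie in distinct
  $\scR$-classes.
\end{proof}

\section{Directed graphs}
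\label{sec:directed}

A \emph{directed graph} is a set with an irreflexive binary relation,
whose members we call arcs. It is \emph{algebraically closed} if, for
each finite set~$A$ of vertices, some vertex has arcs both to and from
every member of~$A$. The Fra\"{\i}ss\'{e} limit~$D$ of the finite
directed graphs is the only countable directed graph with this extension
property: for each finite set~$A$ and all $X,Y\subseteq A$, some vertex
outside~$A$ has $X$ as its set of out-neighbours in~$A$ and $Y$ as its
set of in-neighbours in~$A$. (For the characterisation of
Fra\"{\i}ss\'{e} limits by one-point extensions, see~\cite{Cameron} or
\cite[Section~6.1]{Hodges}.)

\begin{lemma}
  \label{lem:D-retract}
  Every retract of~$D$ is algebraically closed. Each countable
  algebraically closed directed graph~$\Delta$ is isomorphic to the
  retracts of $\cont$ idempotents of\/ $\End D$.
\end{lemma}

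\begin{proof}
  The first claim follows by applying the idempotent, as in
  Lemma~\ref{lem:retract}. For the second, toss one coin for each
  \emph{ordered} pair. That is, when $(u,w)$ is an arc of~$\Delta$, put
  an arc from $(u,m)$ to $(w,n)$ always if $m,n\in\{0,1\}$, and
  independently with probability~$1/2$ otherwise. Given $(A,X,Y)$, choose
  $w$ with arcs to and from all first coordinates of members of~$A$. The
  vertices $(w,n)$ with $n\geq2$ are witnesses independently, each with
  probability $4^{-|A|}$, so the result is almost surely~$D$. The vertex
  set of~$\Delta$ is infinite, since otherwise algebraic closure would
  produce a loop. The projections~$e_{c}$ are therefore $\cont$
  idempotents of the required kind.
\end{proof}

\begin{thm}
  \label{thm:D}
  Theorem~\ref{thm:family} holds with algebraically closed directed
  graphs in place of algebraically closed graphs, and all three parts of
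  Theorem~\ref{thm:R} hold in $\End D$.
\end{thm}

\begin{proof}
  Regard each edge of~$\Delta_{a}$ as a pair of opposite arcs. The
  resulting directed graphs are algebraically closed, and the
  homomorphisms between them are unchanged. This proves the first claim.
  The proof of Theorem~\ref{thm:R} now applies, with
  Lemma~\ref{lem:D-retract} replacing Lemma~\ref{lem:retract}.
\end{proof}

\section{Bipartite graphs}
\label{sec:bipartite}

We follow the conventions of~\cite{DGMMQ}. A \emph{bipartite graph} comes
with a division of its vertices into two parts, neither containing an
edge, and the relation of lying in the same part belongs to the
structure. Homomorphisms must preserve this relation, but may exchange
the parts. A bipartite graph is \emph{algebraically closed} if each
finite subset of either part has a common neighbour in the other, and
\emph{strongly algebraically closed} if there are always infinitely many
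such neighbours. The Fra\"{\i}ss\'{e} limit~$B$ is the only countable
bipartite graph in which, for all finite subsets $X\subseteq A$ of either
part, the other part contains a witness for $(A,X)$. We write $K_{1,1}$
for a single edge.

\begin{lemma}
  \label{lem:B-retract}
  Every retract of~$B$ is algebraically closed. If $\Delta$ is a
  countable algebraically closed bipartite graph, then the number of
  idempotents of\/ $\End B$ with retract isomorphic to~$\Delta$ is
  $\aleph_{0}$ when $\Delta\cong K_{1,1}$, and $\cont$ otherwise.
\end{lemma}

\begin{proof}
  Since $B$ has an edge, an endomorphism either maps each part into
  itself or maps each part into the other. An idempotent has fixed
  points, so it does the former. The first claim now follows by applying
  the idempotent to a common neighbour. It also follows that each edge
  of~$B$ is the retract of exactly one idempotent, namely the map
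  collapsing each part to the end of the edge in that part. This settles
  the case $\Delta\cong K_{1,1}$.

  In general, perform the construction of Lemma~\ref{lem:retract} on the
  vertex set~$W$ of~$\Delta$, placing $(w,n)$ on the same side as~$w$.
  When $A$ lies in one part, the common neighbour~$w$ used there exists
  in the other part. So we may fix an outcome isomorphic to~$B$. If $W$
  is infinite, the projections~$e_{c}$ give $\cont$ idempotents as
  before.

  Suppose that $W$ is finite and $\Delta\not\cong K_{1,1}$. Each part has
  a vertex adjacent to the whole of the other part, and some part
  contains such a vertex~$u$ together with a second vertex~$u'$. For
  $T\subseteq\N\setminus\{0\}$, send $(u',n)$ to $(u,0)$ when $n\in T$,
  and send every other vertex $(w,n)$ to $(w,0)$. These maps are $\cont$
  distinct idempotent endomorphisms with retract
  $\ind{W\times\{0\}}\cong\Delta$.
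\end{proof}

We now convert the graphs of Theorem~\ref{thm:family} into bipartite
graphs. For a graph~$\Delta$ with vertex set~$W$, let $\Delta^{\circ}$
have as one part $W\cup\{\infty\}$, where $\infty$ is a new vertex, and
as its other part the set of two-element subsets of~$W$, which we call
\emph{pairs}. Join a pair~$q$ to every vertex of $W\setminus q$, and join
it to~$\infty$ precisely when $q$ is an edge of~$\Delta$.

A bijection~$g$ between the vertex sets of two graphs induces a
bijection~$g^{\circ}$ between the associated bipartite graphs, acting
as~$g$ on vertices and pairs and fixing~$\infty$. Clearly
$(gh)^{\circ}=g^{\circ}h^{\circ}$, and $g^{\circ}$ is a homomorphism if
and only if $g$ is. Applying this also to~$g^{-1}$, we see that
$g^{\circ}$ is an isomorphism if and only if $g$ is.

\begin{thm}
  \label{thm:B-family}
  Let $\Gamma$ and the $\cont$ graphs~$\Delta_{a}$ be as in the proof of
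  Theorem~\ref{thm:family}. The bipartite graphs~$\Delta_{a}^{\circ}$ are
  countable, strongly algebraically closed and pairwise non-isomorphic.
  Each has a shift and satisfies $\Aut\Delta_{a}^{\circ}\cong\Aut\Gamma$.
\end{thm}

\begin{proof}
  A finite set of pairs has all but finitely many vertices of~$W$ as
  common neighbours. A finite set $A\subseteq W\cup\{\infty\}$ has as a
  common neighbour every edge of~$\Delta_{a}$ disjoint from~$A$, and an
  infinite clique supplies infinitely many of these. So the countable
  bipartite graph~$\Delta_{a}^{\circ}$ is strongly algebraically closed.

  Let $\theta\colon\Delta_{a}^{\circ}\to\Delta_{b}^{\circ}$ be an
  isomorphism. Write $N(x)$ for the set of non-neighbours of~$x$ in the
  opposite part. For a pair~$q$, this set is $q$ if $q$ is an edge and
  $q\cup\{\infty\}$ if not, whereas $N(w)$ is infinite for $w\in W$.
  Hence $\theta$ does not exchange the parts. Both $\Delta_{a}$ and
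  $\Delta_{b}$ have the disjoint non-edges $\{0,1\}$ and $\{2,3\}$, so
  $\infty$ is the only vertex belonging to every three-element set
  $N(q)$. Thus $\theta$ fixes~$\infty$ and restricts to a bijection~$g$
  from the vertices of~$\Delta_{a}$ to those of~$\Delta_{b}$. Since
  $q=N(q)\setminus\{\infty\}$, we have $q\theta=qg$ for every pair~$q$,
  so $\theta=g^{\circ}$.

  The isomorphisms $\Delta_{a}^{\circ}\to\Delta_{b}^{\circ}$ are
  therefore exactly the maps~$g^{\circ}$ with
  $g\colon\Delta_{a}\to\Delta_{b}$ an isomorphism. In particular, if
  $\tau$ is a shift of~$\Delta_{a}$, then $\tau^{\circ}$ is a shift
  of~$\Delta_{a}^{\circ}$. The remaining claims follow from
  Theorem~\ref{thm:family}.
\end{proof}

\begin{thm}
  \label{thm:B}
  Parts (i) and~(ii) of Theorem~\ref{thm:R} hold in $\End B$. The
  idempotents with retract isomorphic to $K_{1,1}$ lie in a single
  $\scD$-class, which contains exactly $\aleph_{0}$ maximal subgroups,
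  each of order~$2$. Every other regular $\scD$-class of\/ $\End B$
  contains $\cont$ maximal subgroups.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:B-retract}, we may identify $\Delta_{a}^{\circ}$ with
  the retract of an idempotent~$e_{a}$. By Theorem~\ref{thm:B-family} and
  Proposition~\ref{prop:shift}, the $\scD$-classes of $e_{a}$ and
  $e_{a}\tau_{a}^{\circ}$ are respectively regular and non-regular, and
  both have \Schutz\ group isomorphic to $\Aut\Gamma$. Different values
  of~$a$ give different classes, by Lemma~\ref{lem:green}(iii).

  The same lemma shows that the maximal subgroups in the $\scD$-class of
  an idempotent~$e$ correspond bijectively to the idempotents whose
  retracts are isomorphic to that of~$e$. These were counted in
  Lemma~\ref{lem:B-retract}. In the exceptional class,
  Proposition~\ref{prop:shift} identifies the maximal subgroups with
  $\Aut K_{1,1}$, which has order~$2$.
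\end{proof}

\end{document}
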